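\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[small]{titlesec}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MVal}{\mathrm{MVal}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{On the Brunn--Minkowski inequality\\ for Minkowski valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a continuous, translation invariant, rotation equivariant Minkowski valuation of degree $j\ge2$ on convex bodies in $\R^n$. The $i$th intrinsic volume of $\Phi K$ is known to satisfy a Brunn--Minkowski inequality if $i\le j+1$. It is shown that this range is sharp: for an open and dense set of valuations $\Phi$, the inequality fails for all $i\ge j+2$. The counterexamples are built from zonal kernels with small support. For even and monotone $\Phi$, the inequality for the volume is deduced from the $L_p$ Brunn--Minkowski inequality.
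\end{abstract}

\section{Introduction}

Let $\K^n$ be the space of convex bodies in $\R^n$ with the Hausdorff metric. A map $\Phi:\K^n\to\K^n$ is a \emph{Minkowski valuation} if
\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L
\]
whenever $K$, $L$ and $K\cup L$ belong to $\K^n$. The systematic study of such maps was started by Ludwig \cite{Ludwig}. For $1\le j\le n-1$, let $\MVal_j$ be the cone of continuous, translation invariant, $\mathrm{SO}(n)$ equivariant Minkowski valuations with $\Phi(tK)=t^j\Phi K$ for $t\ge0$. We give it the topology of uniform convergence on compact subsets of $\K^n$. We call $\Phi$ \emph{even} if $\Phi(-K)=\Phi K$ for all $K$, and \emph{monotone} if $K\subset L$ implies $\Phi K\subset\Phi L$.

The basic example is the projection body operator $\Pi_j$ of order $j$. Let $V_i$ denote the $i$th intrinsic volume. Lutwak \cite{Lutwak} proved that $\Phi=\Pi_j$ satisfies
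\begin{equation}\label{BM}
V_i(\Phi(K+L))^{\frac1{ij}}\ge V_i(\Phi K)^{\frac1{ij}}+V_i(\Phi L)^{\frac1{ij}},\qquad K,L\in\K^n,
\end{equation}
for all $1\le i\le n$. It is natural to ask whether \eqref{BM} holds for every $\Phi\in\MVal_j$. For $j=1$ it does, since then $\Phi$ is Minkowski additive. Schuster proved \eqref{BM} for $j=n-1$ in \cite{Schuster06}, and for even $\Phi$ and $i=j+1$ in \cite{Schuster10}. Alesker, Bernig, and Schuster \cite{ABS} removed the parity assumption. The most general result of this type is the following.

\begin{theorem}[Parapatits and Schuster \cite{PS}]\label{thm:known}
Inequality \eqref{BM} holds for every $\Phi\in\MVal_j$ if $1\le i\le j+1$.
\end{theorem}

Berg, Parapatits, Schuster, and Weberndorfer \cite{BPSW} obtained Orlicz versions and reached larger values of $i$ for a subclass of $\MVal_j$. For general $\Phi$, the range $j+2\le i\le n$ has, to our knowledge, remained open. It contains the case of the volume for all $2\le j\le n-2$. Our main result settles this range in the negative.

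\begin{theorem}\label{thm:main}
Let $2\le j\le n-2$. Consider the set of all $\Phi\in\MVal_j$ for which there is a convex body $K$ with non-empty interior such that
\begin{equation}\label{fail}
V_i\bigl(\Phi(\tfrac12K+\tfrac12(-K))\bigr)<V_i(\Phi K)=V_i(\Phi(-K))\qquad\text{for all } j+2\le i\le n.
\end{equation}
This set is open and dense in $\MVal_j$, and it contains even valuations.
\end{theorem}

Thus $V_i\circ\Phi$ need not even be quasi-concave. Together with Theorem \ref{thm:known}, this gives a complete answer.

\begin{corollary}
Let $1\le j\le n-1$ and $1\le i\le n$. Inequality \eqref{BM} holds for every $\Phi\in\MVal_j$ if and only if $j=1$ or $i\le j+1$.
\end{corollary}

The computations use a change of variables from Knoerr and Ulivelli \cite{KU}. They regard the lower boundary of a convex body as the graph of a convex function, so that valuations on convex functions become valuations on convex bodies, and area measures become measures of Monge--Amp\`ere type. In the functional setting we can dilate the density of a valuation and concentrate it in a ball of radius $\delta$. The area measure of order $j$ gives such a ball mass at most of order $\delta^{n-1-j}$. This tells us how large the density may be if the result is to be a Minkowski valuation. The first variation of $V_i$, however, involves an area measure of order $i-1$, which can give the same ball mass of order $\delta^{n-i}$. The quotient of these two quantities is unbounded exactly when $i\ge j+2$.

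Two further ideas come from earlier work. The bound on area measures goes back to Firey \cite{Firey}, and Dorrek \cite{Dorrek} used a bound of this kind to construct non-monotone elements of $\MVal_1$. Colesanti, Hug, and Saor\'in G\'omez \cite{CHS} showed, by local perturbations of the body, that a real-valued functional $\int f\,dS_j(K,\cdot)$ with $j\ge 2$ can satisfy a Brunn--Minkowski inequality only if it is monotone. In the positive direction, Brauner and Ortega-Moreno \cite{BO} recently obtained an Alexandrov--Fenchel inequality in which one reference body is replaced by a function that need not be convex.

Our second result shows that, for even valuations and $i=n$, a lack of monotonicity is the only obstruction.

\begin{theorem}\label{thm:monotone}
Let $2\le j\le n-2$. If $\Phi\in\MVal_j$ is even and monotone, then \eqref{BM} holds for $i=n$.
\end{theorem}

The proof of Theorem \ref{thm:monotone} uses the symmetric $L_p$ Brunn--Minkowski inequality from the recent preprint \cite{OpenAI}. The proof of Theorem \ref{thm:main} is independent of it. We do not decide whether \eqref{BM} holds for all monotone $\Phi$ and all $i$.

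Section \ref{sec:prelim} contains the required background. In Section \ref{sec:construction} we construct a family of Minkowski valuations. Theorems \ref{thm:main} and \ref{thm:monotone} are proved in Sections \ref{sec:main} and \ref{sec:monotone}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2\le j\le n-2$ and $m=n-1$, so $m\ge3$. We write $u=(u',u_n)\in\R^m\times\R$ and $e=(0,1)$. The unit ball of $\R^n$ is $B$, and $\sigma$ is the spherical Lebesgue measure. Functions on $\sph$ are identified with their $1$-homogeneous extensions. For such a function $g$ and $w\in\sph$, we regard the Hessian $\nabla^2g(w)$ as a symmetric form on $w^\perp$. A smooth function $g$ is a support function if and only if $\nabla^2g\ge0$.

\subsection{Convex bodies}

The facts in this subsection can be found in \cite[Chapters 4 and 5]{Schneider}. Mixed volumes and mixed area measures are related by
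\[
V(K_1,\dots,K_n)=\frac1n\int_{\sph}h_{K_1}\,dS(K_2,\dots,K_n,\cdot).
\]
The measures $S(K_1,\dots,K_m,\cdot)$ are non-negative and have centroid $0$. They are multilinear, translation invariant and weakly continuous in the bodies. We put $S_a(K,\cdot)=S(K[a],B[m-a],\cdot)$, where $K[a]$ means that $K$ is repeated $a$ times. Then $K\mapsto S_a(K,\cdot)$ is a valuation, and $V_i(K)$ is a positive multiple of $V(K[i],B[n-i])$.

The restriction of $S(K_1,\dots,K_m,\cdot)$ to an open set depends only on the restrictions of the support functions to that set. If these are of class $C^2$, it has the density $\Dis(\nabla^2h_{K_1},\dots,\nabla^2h_{K_m})$ with respect to $\sigma$. Here $\Dis$ is the mixed discriminant, normalized by $\Dis(A,\dots,A)=\det A$.

We extend $V$ and $S$ multilinearly to differences of support functions. There is $c=c(n)$ such that $g+c\|g\|_{C^2}h_B$ is a support function for every $g\in C^2(\sph)$. Consequently, for fixed bodies $K_3,\dots,K_n$,
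\begin{equation}\label{C2}
|V(g,g,K_3,\dots,K_n)|=O(\|g\|_{C^2}^2).
\end{equation}

\subsection{Convex functions}

As in \cite{KU}, a body $K\in\K^n$ defines the convex function $\lfloor K\rfloor(y)=\inf\{t:(y,t)\in K\}$ on $\R^m$. For a function $g$ on $\sph$, put
\[
\hat g(x)=g(x,-1),\qquad x\in\R^m.
\]
Then $\hat h_K$ is the Legendre transform $\lfloor K\rfloor^*$. In particular, $b(x):=\hat h_B(x)=\sqrt{1+|x|^2}$.

Let $\MA(v_1,\dots,v_m;\cdot)$ be the mixed Monge--Amp\`ere measure of finite convex functions on $\R^m$. For $C^2$ functions it has the density $\Dis(\nabla^2v_1,\dots,\nabla^2v_m)$. For every bounded Borel function $g$ on $\sph$,
\begin{equation}\label{chart}
\int_{\{w_n<0\}}g\,dS(K_1,\dots,K_m,\cdot)=\int_{\R^m}\hat g\,d\MA(\hat h_{K_1},\dots,\hat h_{K_m};\cdot).
\end{equation}
For equal bodies this is the change of variables in \cite[Section 3]{KU}: both sides equal the integral of $g(\nabla\lfloor K\rfloor,-1)$ over the domain of $\lfloor K\rfloor$. The general case follows by polarization; see \cite[Corollary 4.2]{HMU}.

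\subsection{Minkowski valuations}

We say that $\Phi\in\MVal_j$ has the \emph{kernel} $f$ if
\[
h_{\Phi K}(u)=\int_{\sph}f(u,w)\,dS_j(K,w),
\]
where $f$ is a continuous function on $\sph\times\sph$ that depends only on $u\cdot w$. Kernels are extended $1$-homogeneously in each variable. We call $\Phi$ \emph{smooth} if it has a smooth kernel. Schuster and Wannerer \cite{SW} proved that for every $\Phi\in\MVal_j$ there is a signed zonal measure $\mu$ on $\sph$ such that $h_{\Phi K}$ is the spherical convolution $S_j(K,\cdot)*\mu$ for all $K$.

\begin{lemma}\label{lem:smooth}
Every $\Phi\in\MVal_j$ is a limit of smooth elements of $\MVal_j$. If $\Phi$ is even and monotone, these can be chosen even and monotone. Moreover, $\Phi(-K)=-\Phi K$ for all $K$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth, radial probability density on $\R^n$ with small support, and put $Tg(u)=\int g(u+|u|z)\chi(z)\,dz$. The positive linear operator $T$ commutes with rotations and maps support functions to support functions \cite[Theorem 3.4.1]{Schneider}. In polar coordinates it is the convolution with a smooth zonal function. Hence $K\mapsto Th_{\Phi K}$ defines a smooth element of $\MVal_j$, which is even or monotone if $\Phi$ is. It tends to $\Phi$ as the support of $\chi$ shrinks to the origin. The identity $\Phi(-K)=-\Phi K$ is clear if $\Phi$ has a kernel, and it passes to the limit.
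\end{proof}

\section{A family of Minkowski valuations}\label{sec:construction}

\subsection{A local estimate for area measures}

For $u\in\sph$ and $0<\delta\le1$, consider the pair of open caps
\[
\omega_\delta(u)=\{w\in\sph:\ |w-(u\cdot w)u|<\delta\,|u\cdot w|\}.
\]
Under $w\mapsto w'/|w_n|$, each half of $\omega_\delta(e)$ corresponds to the ball $\{|x|<\delta\}$ in $\R^m$. We need the following form of Firey's estimate \cite{Firey}.

\begin{lemma}\label{lem:cap}
For $K\in\K^n$ and $0\le a\le m$,
\[
S_a(K,\omega_\delta(u))\le2(3\delta)^{m-a}S_a(K,\sph).
\]
\end{lemma}

\begin{proof}
We may assume that $u=e$. Since $\omega_\delta(e)$ is open, weak continuity allows us to assume that $h_K$ is smooth. Let $E\subset B$ be the ellipsoid with $\hat h_E(x)=\sqrt{\delta^2+|x|^2}$. For $|x|<\delta$,
\[
\nabla^2\hat h_E(x)\ge\frac{\delta^2}{(\delta^2+|x|^2)^{3/2}}\,\Id\ge\frac1{3\delta}\,\Id\ge\frac1{3\delta}\nabla^2b(x).
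\]
Mixed discriminants of positive semi-definite matrices are monotone. By \eqref{chart}, we therefore have $S_a(K,\cdot)\le(3\delta)^{m-a}S(K[a],E[m-a],\cdot)$ on the lower half of $\omega_\delta(e)$. The last measure has total mass
\[
nV(K[a],E[m-a],B)\le nV(K[a],B[n-a])=S_a(K,\sph).
\]
For the upper half, apply this to $-K$.
\end{proof}

\subsection{The valuations $\Theta_\delta$}

Let $\zeta(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$, and $\zeta(x)=0$ for all other $x\in\R^m$. The functional
\[
Z_\delta(v)=\int_{\R^m}\zeta(x/\delta)\,d\MA(v[j],b[m-j];x)
\]
is a continuous valuation on finite convex functions, and it does not change if an affine function is added to $v$. Let $z_\delta$ be the unique kernel with
\[
z_\delta(e,w)=|w_n|\,\zeta\Bigl(\frac{w'}{\delta|w_n|}\Bigr),
\]
where the right side is read as $0$ if $w_n=0$. By \eqref{chart},
\[
\int_{\sph}z_\delta(e,w)\,dS_j(K,w)=Z_\delta(\lfloor K\rfloor^*)+Z_\delta(\lfloor-K\rfloor^*).
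\]
Thus integration against $z_\delta(u,\cdot)$ amounts to applying $Z_\delta$ to the two parts of the boundary of $K$ that are seen from the directions $\pm u$.

The kernel $z_\delta$ is smooth, symmetric, and even in each variable. For unit vectors $u,w$, it vanishes with all derivatives unless $w\in\omega_\delta(u)$. The defining formula also gives $|z_\delta|\le1$ and $\|\nabla_u^2z_\delta(u,w)\|\le c(n)\delta^{-2}$. Put
\[
g_K(u)=\delta^{j+2-m}\int_{\sph}z_\delta(u,w)\,dS_j(K,w).
\]
By Lemma \ref{lem:cap}, there is $\Lambda=\Lambda(n)$ such that on $\sph$,
\begin{equation}\label{gbound}
|g_K|\le\Lambda S_j(K,\sph)\quad\text{and}\quad\|\nabla^2g_K\|\le\Lambda S_j(K,\sph)
\end{equation}
for all $K\in\K^n$ and $0<\delta\le1$.

\begin{proposition}\label{prop:theta}
For $0<\delta\le1$, the function
\[
|u\cdot w|+\Lambda|u||w|+\delta^{j+2-m}z_\delta(u,w)
\]
is the kernel of an even valuation $\Theta_\delta\in\MVal_j$. Moreover, $\Theta_\delta K\subset(1+2\Lambda)S_j(K,\sph)B$.
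\end{proposition}

\begin{proof}
The integral of $|u\cdot w|$ against $S_j(K,\cdot)$ is a support function. The remaining two terms contribute $\Lambda S_j(K,\sph)|u|+g_K(u)$, which is a support function by \eqref{gbound}. The inclusion also follows from \eqref{gbound}. All other properties are inherited from $S_j(K,\cdot)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\varepsilon>0$ and a smooth $\Psi\in\MVal_j$ with kernel $\psi$; the choice $\psi=0$ is allowed. We show that
\[
\Phi=\Psi+\varepsilon\Theta_\delta
\]
satisfies \eqref{fail} if $\delta$ is small. Let $f$ be the kernel of $\Phi$. In Section \ref{sec:capsule}, the letter $C$ and the constants implied by $O(\cdot)$ may depend on $n$, $\psi$ and $\varepsilon$, but not on $\delta$.

\subsection{The image of a capsule}\label{sec:capsule}

Let $K_0=B+[-e,e]$, and let $D$ be the unit ball of $e^\perp$. Fix $i$ with $j+2\le i\le n$ and put
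\[
a=i-1,\qquad\nu=S_a(\Phi K_0,\cdot).
\]
The measure $\nu$ is even and invariant under $\mathrm{O}(m)$.

We first record the area measures of $D$. Away from $\pm e$, the function $h_D(u)=|u'|$ is smooth. Its Hessian has the eigenvalue $1/|u'|$ with multiplicity $m-1$, and the eigenvalue $0$. For $l<m$ there are no atoms at $\pm e$, by Lemma \ref{lem:cap}. Hence
\begin{equation}\label{disc}
dS_l(D,u)=\frac{m-l}{m}\,|u'|^{-l}\,d\sigma(u),\qquad0\le l<m.
\end{equation}
The measure $S_m(D,\cdot)$ consists of two equal atoms at $\pm e$.

\begin{lemma}\label{lem:nu}
There is $\beta>0$, independent of $\delta$, such that $\nu=\beta^aS_a(D,\cdot)+\nu'$, where $\nu'\ge0$ and
\[
\nu'(\omega_\delta(e))\le C\delta^{m-a+1}.
\]
Moreover, $\nu(\sph)\le C$, and $\nu(\{|u_n|\le s\})\le Cs$ for $0<s\le\frac12$.
\end{lemma}

\begin{proof}
We have $S_j(K_0,\cdot)=\sigma+jS([-e,e],B[m-1],\cdot)$. The last measure is a positive multiple of the uniform measure on $\sph\cap e^\perp$. The term $\varepsilon|u\cdot w|$ of $f$ therefore contributes a ball and a multiple $\beta D$ of $D$ to $\Phi K_0$. By \eqref{gbound}, we obtain
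\[
\Phi K_0=\beta D+M,
\]
where $h_M$ is smooth and $0\le\nabla^2h_M\le C\,\Id$. Thus $M$ is a Minkowski summand of $CB$. Expanding $S_a(\beta D+M,\cdot)$ gives
\[
0\le\nu'=\sum_{l<a}\binom al\beta^lS(D[l],M[a-l],B[m-a],\cdot)\le C\sum_{l<a}S_l(D,\cdot).
\]
The first estimate now follows from Lemma \ref{lem:cap}, and the other two follow from \eqref{disc}.
\end{proof}

Consider the even function
\[
F(w)=\int_{\sph}f(u,w)\,d\nu(u).
\]
The next lemma is the only place where the assumption $i\ge j+2$ is used.

\begin{lemma}\label{lem:F}
We have
\[
\hat F(x)=\hat F(0)+\frac{q}{2m}|x|^2+R(x),\qquad\limsup_{x\to0}\frac{|R(x)|}{|x|^2}\le C,
\]
where $q=q(\delta)\to-\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Write $F=F_0+F_1+F_2$. Here $F_0$ comes from the term $\varepsilon|u\cdot w|$ of the kernel, $F_1$ from $\psi+\varepsilon\Lambda|u||w|$, and $F_2$ from $\varepsilon\delta^{j+2-m}z_\delta$. The functions $\hat F_0,\hat F_1,\hat F_2$ are radial. For $u\in\sph$,
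\[
0\le|u'\cdot x-u_n|+|u'\cdot x+u_n|-2|u_n|\le2|x|\,\mathbf 1_{\{|u_n|\le|x|\}}.
\]
By Lemma \ref{lem:nu}, this gives $|\hat F_0(x)-\hat F_0(0)|\le C|x|^2$ for $|x|\le\frac12$. The same bound holds for $\hat F_1$, whose second derivatives are bounded by $C$ near the origin. Since $\hat F_2$ is smooth and radial, the asserted expansion holds with $q=\Delta\hat F_2(0)$.

It remains to estimate $q$. By homogeneity, $q=\Delta F_2(-e)$, where $\Delta$ is now the Laplacian of $\R^n$. On unit vectors $z_\delta$ depends only on $u\cdot w$, so $\Delta_wz_\delta=\Delta_uz_\delta$ there. Hence
\[
q=\varepsilon\delta^{j+2-m}\int_{\omega_\delta(e)}\Delta_uz_\delta(u,e)\,d\nu(u).
\]
Put $y=u'/|u_n|$. If $g$ is $1$-homogeneous, then $\Delta g(y,-1)=\Delta\hat g(y)+y\cdot\nabla^2\hat g(y)y$, and $\Delta g$ is homogeneous of degree $-1$. It follows that
\[
\Delta_uz_\delta(u,e)=\delta^{-2}\bigl((\Delta\zeta)(y/\delta)+O(\delta^2)\bigr),\qquad u\in\omega_\delta(e).
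\]
Lemmas \ref{lem:cap} and \ref{lem:nu} now yield
\begin{equation}\label{q}
q=\varepsilon\delta^{j-m}\Bigl(\beta^a\int_{\omega_\delta(e)}(\Delta\zeta)(y/\delta)\,dS_a(D,u)+O(\delta^{m-a+1})\Bigr).
\end{equation}

If $a=m$, the integral in \eqref{q} is a positive multiple of $\Delta\zeta(0)<0$. If $a<m$, then by \eqref{disc} the measure $S_a(D,\cdot)$ equals $\frac{m-a}m|y|^{-a}(1+O(|y|^2))\,dy$ on each half of $\omega_\delta(e)$. In this case the integral is
\[
\frac{2(m-a)}m\,\delta^{m-a}\Bigl(\int_{\R^m}\Delta\zeta(y)\,|y|^{-a}\,dy+O(\delta^2)\Bigr).
\]
Since $\nabla\zeta(y)=O(|y|)$ and $a<m$, integration by parts produces no boundary term at the origin. As $\zeta$ is radially decreasing,
\[
\int_{\R^m}\Delta\zeta(y)\,|y|^{-a}\,dy=a\int_{\R^m}\bigl(y\cdot\nabla\zeta(y)\bigr)|y|^{-a-2}\,dy<0.
\]
In both cases $q=\delta^{j-a}(-c+O(\delta))$, with $c>0$ independent of $\delta$. Since $a\ge j+1$, the claim follows.
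\end{proof}

\subsection{Odd perturbations}

Fix a non-zero $\varphi\in C_c^\infty(\R^m)$ supported in the unit ball, and put
\[
\varrho=\Dis(\nabla^2\varphi,\nabla^2\varphi,\Id[m-2])=\frac{(\Delta\varphi)^2-|\nabla^2\varphi|^2}{m(m-1)},
\]
where $|\nabla^2\varphi|$ is the Hilbert--Schmidt norm. The numerator is the divergence of the vector field $\Delta\varphi\,\nabla\varphi-\frac12\nabla|\nabla\varphi|^2$. Integration by parts gives
\begin{equation}\label{moment}
\int_{\R^m}|x|^2\varrho\,dx=-\frac2m\int_{\R^m}|\nabla\varphi|^2\,dx<0.
\end{equation}
By Lemma \ref{lem:F} and \eqref{moment}, we can fix $\delta$ so small that
\begin{equation}\label{choice}
\frac q{2m}\int_{\R^m}|x|^2\varrho\,dx-C\int_{\R^m}|x|^2|\varrho|\,dx\ge1
\end{equation}
for every $i$ with $j+2\le i\le n$. Here $C$ is the constant of that lemma. From now on, implied constants may depend on $\delta$.

For $0<r<1$, let $\gamma$ be the smooth odd function on $\sph$ with
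\[
\hat\gamma(x)=r^2\varphi(x/r).
\]
It is supported in two small caps around $\pm e$, and its second derivatives are bounded uniformly in $r$.

\begin{lemma}\label{lem:positive}
We have $\displaystyle\liminf_{r\to0}\,r^{-m-2}\int_{\sph}F\,dS(\gamma,\gamma,B[m-2],\cdot)\ge2$.
\end{lemma}

\begin{proof}
Both $F$ and the measure are even. By \eqref{chart}, the integral equals $2\int\hat F\varrho_r\,dx$, where
\[
\varrho_r=\Dis(\nabla^2\hat\gamma,\nabla^2\hat\gamma,\nabla^2b[m-2]).
\]
Let $\gamma_-$ be equal to $\gamma$ on the lower hemisphere and to $0$ elsewhere. The measure $S(\gamma_-,\gamma_-,B[m-2],\cdot)$ has centroid $0$. So \eqref{chart} with $g(w)=-w_n$ gives $\int\varrho_r\,dx=0$. Consequently,
\[
r^{-m-2}\int_{\R^m}\hat F\varrho_r\,dx=\int_{|x|\le1}\frac{\hat F(rx)-\hat F(0)}{r^2}\,\varrho_r(rx)\,dx.
\]
Since $\nabla^2b(0)=\Id$, the functions $\varrho_r(r\,\cdot)$ converge uniformly to $\varrho$. Now apply Lemma \ref{lem:F} and \eqref{choice}.
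\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $|t|$, the function $h_B+t\gamma$ is a support function. Hence $h_{K_0}+t\gamma$ is the support function of a body $K_t$ with non-empty interior. Since $\gamma$ is odd,
\[
K_{-t}=-K_t\qquad\text{and}\qquad K_0=\tfrac12K_t+\tfrac12(-K_t).
\]
Near each point of the support of $\gamma$, the function $h_{K_0}-h_B$ is linear. Thus $S(\gamma[l],K_0[j-l],B[m-j],\cdot)=S(\gamma[l],B[m-l],\cdot)$ for $1\le l\le j$, and
\[
h_{\Phi K_t}=h_{\Phi K_0}+\sum_{l=1}^jt^lg_l,\qquad g_l(u)=\binom jl\int_{\sph}f(u,w)\,dS(\gamma[l],B[m-l],w).
\]
By polynomial interpolation, each $g_l$ is a difference of support functions. Therefore
\[
G(t)=V(\Phi K_t[i],B[n-i])
\]
is a polynomial in $t$. It is even, because $\Phi K_{-t}=-\Phi K_t$. By Fubini's theorem, its coefficient of $t^2$ is
\begin{equation}\label{coefficient}
\frac in\binom j2\int_{\sph}F\,dS(\gamma,\gamma,B[m-2],\cdot)+\binom i2V(g_1,g_1,\Phi K_0[i-2],B[n-i]).
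\end{equation}

The measure $S(\gamma,B[m-1],\cdot)$ is odd and has total variation $O(r^m)$. As $f-\psi$ is even in $w$, only the smooth kernel $\psi$ contributes to $g_1$. So $\|g_1\|_{C^2}=O(r^m)$, and by \eqref{C2} the second term in \eqref{coefficient} is $O(r^{2m})$. Since $2m>m+2$, Lemma \ref{lem:positive} shows that \eqref{coefficient} is positive for small $r$. Fix $r$ such that this holds for all $j+2\le i\le n$. For small $t\ne0$ we then have $G(0)<G(t)=G(-t)$ for all these $i$. This is \eqref{fail} with $K=K_t$.

Taking $\psi=0$ gives an even example. By Proposition \ref{prop:theta}, the valuations $\Psi+\varepsilon\Theta_\delta$ tend to $\Psi$ as $\varepsilon\to0$, uniformly in $\delta$. Together with Lemma \ref{lem:smooth}, this proves density. Finally, the equality in \eqref{fail} holds for every $\Phi\in\MVal_j$ by Lemma \ref{lem:smooth}, and for fixed $K$ the strict inequalities define an open subset of $\MVal_j$.
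\end{proof}

\section{Proof of Theorem \ref{thm:monotone}}\label{sec:monotone}

We first show that smooth, even, monotone valuations with an axis of symmetry are, up to an arbitrarily small perturbation, mixed volumes. The necessary condition for monotonicity derived in the proof is due to Colesanti, Hug, and Saor\'in G\'omez \cite{CHS}. Mixed volumes with bodies of revolution are studied in detail by Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO}.

\begin{proposition}\label{prop:zonal}
Let $g\in C^\infty(\sph)$ be even and invariant under the rotations that fix $e$. Assume that $K\mapsto\int g\,dS_j(K,\cdot)$ is increasing under inclusion. Then for every $\eta>0$ there is $N\in\K^n$ such that
\[
\int_{\sph}(g+\eta)\,dS_j(K,\cdot)=nV(K[j],N[n-j])\qquad\text{for all }K\in\K^n.
\]
\end{proposition}

\begin{proof}
Put $k=n-j$, so that $2\le k\le m-1$ and $(j-1)+k=m$. Let $Q$ be a diagonal $m\times m$ matrix with entries $\lambda_1,\dots,\lambda_m$, and let $A$ be symmetric. Denote by $A_J$ the matrix obtained from $A$ by deleting the rows and columns in $J$. Then
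\begin{equation}\label{minors}
\begin{aligned}
\binom mk\Dis(A[j-1],Q[k])&=\sum_{|J|=k}\Bigl(\prod_{l\in J}\lambda_l\Bigr)\det A_J,\\
\binom mk\Dis(A[j-1],Q,\Id[k-1])&=\sum_{|J|=k}\Bigl(\frac1k\sum_{l\in J}\lambda_l\Bigr)\det A_J.
\end{aligned}
\end{equation}

Let $h_K$ be smooth with $\nabla^2h_K>0$, and let $\gamma\ge0$ be smooth. Differentiating along $h_K+t\gamma$ and using the symmetry of mixed volumes, we obtain
\[
\int_{\sph}\gamma\,\Dis(\nabla^2h_K[j-1],\nabla^2g,\Id[k-1])\,d\sigma\ge0.
\]
So the mixed discriminant in this integral is non-negative at every point. At a given point, $\nabla^2h_K$ can be any positive definite form. Letting it tend to a coordinate projection of rank $j-1$, we see from \eqref{minors} that the sum of any $k$ eigenvalues of $\nabla^2g$ is non-negative.

Write $g+\eta$ as a smooth, even, $\pi$-periodic function $g_\eta$ of the angle $\theta$ with $e$. The eigenvalues of its Hessian are $s=g_\eta+g_\eta'\cot\theta$, with multiplicity $m-1$, and $\rho=g_\eta''+g_\eta$. They are smooth, even and $\pi$-periodic, and
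\[
(s\sin\theta)'=\rho\cos\theta,\qquad s>0,\qquad\rho+(k-1)s>0.
\]
Define the positive functions
\[
\tilde s=s^{1/k},\qquad\tilde\rho=s^{1/k-1}\,\frac{\rho+(k-1)s}k.
\]
A direct computation gives $(\tilde s\sin\theta)'=\tilde\rho\cos\theta$. Hence the smooth, even, $\pi$-periodic function
\[
h(\theta)=\tilde s(\theta)\sin^2\theta+\cos\theta\int_\theta^{\pi/2}\tilde\rho(\tau)\sin\tau\,d\tau
\]
satisfies $h+h'\cot\theta=\tilde s$ and $h''+h=\tilde\rho$. It is therefore the support function of a body of revolution $N$.

We have $\tilde s^k=s$ and $\tilde\rho\,\tilde s^{k-1}=(\rho+(k-1)s)/k$. By \eqref{minors},
\[
\Dis(A[j-1],\nabla^2h_N[k])=\Dis(A[j-1],\nabla^2(g+\eta),\Id[k-1])
\]
for every symmetric $A$. Put $A=\nabla^2h_K$, multiply by $h_K$ and integrate. This gives $V(K[j],N[k])=V(K[j],g+\eta,B[k-1])$ whenever $h_K$ is smooth. The general case follows by continuity.
\end{proof}

We use the following inequality. It was conjectured by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}.

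\begin{theorem}[\cite{OpenAI}]\label{thm:Lp}
Let $0<p<1$, and let $M_1,M_2\in\K^n$ be origin-symmetric with non-empty interior. Then the body
\[
M=\{x\in\R^n:\ x\cdot u\le(h_{M_1}(u)^p+h_{M_2}(u)^p)^{1/p}\ \text{for all }u\in\sph\}
\]
satisfies $V_n(M)^{p/n}\ge V_n(M_1)^{p/n}+V_n(M_2)^{p/n}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By Lemma \ref{lem:smooth}, all values of $\Phi$ are origin-symmetric. We claim that
\begin{equation}\label{pointwise}
h_{\Phi(K+L)}(u)^{1/j}\ge h_{\Phi K}(u)^{1/j}+h_{\Phi L}(u)^{1/j},\qquad u\in\sph.
\end{equation}
By the same lemma and by equivariance, we may assume that $\Phi$ is smooth and that $u=e$. As $\Phi$ is even, its kernel $f$ may be replaced by its even part. Then Proposition \ref{prop:zonal} applies to $g=f(e,\cdot)$. The function $K\mapsto V(K[j],N[n-j])^{1/j}$ is concave by the general Brunn--Minkowski theorem \cite[Theorem 7.4.5]{Schneider}. Letting $\eta\to0$, we obtain \eqref{pointwise}.

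If $\Phi K$ or $\Phi L$ has empty interior, then \eqref{BM} for $i=n$ follows from monotonicity and translation invariance. Otherwise, apply Theorem \ref{thm:Lp} with $p=1/j$, $M_1=\Phi K$ and $M_2=\Phi L$. By \eqref{pointwise}, the resulting body $M$ is contained in $\Phi(K+L)$. This proves \eqref{BM} for $i=n$.
\end{proof}

\end{document}
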